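# Half-quantized vortex polygons in a two-component Bose-Einstein condensate: the stability threshold for small cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stability of vortex polygons in a rotating miscible two-component Bose-Einstein condensate for every circulation $Q\ge2$, when the vortex cores are small and the container is wide. Working with the field energy itself, we prove that the polygon is stable for $Q\le5$, metastable for $Q=6$, and unstable for $Q\ge8$. For $Q=7$, where simulations found no single ring, we prove that a metastable ring exists arbitrarily close to the regular tetradecagon. We also obtain the leading interaction between vortices of different components and show that it is not a sum of pair potentials.

## 1 Introduction

A few quantized vortices in a rotating superfluid tend to form a ring, as calculated [1] and observed [2] in superfluid $^4$He. For point vortices in the plane, the regular $Q$-gon is a nondegenerate energy minimum for $Q\le6$ and a saddle for $Q\ge8$ [3]. The heptagon is a minimum only because of quartic terms [4], and a circular wall destabilizes it [3]. Global minimality for $Q\le5$ is Mordell's discriminant problem, whose last case was settled in 2026 [5].

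In a two-component Bose-Einstein condensate (BEC), each unit of circulation splits into two half-quantized vortices. Kobayashi and Nitta [6] found numerically that these alternate on a regular $2Q$-gon. At one value of the coupling, they reported the polygon to be stable for $Q\le5$ and metastable for $Q=6$. For $Q=7$ they found only double rings. On the analytic side, Eto et al. [7] obtained a potential $(\log d)/d^2$ between two vortices of different components from a product ansatz, and Aftalion, Mason and Wei [8] summed it over pairs to model lattices. Rigorous results exist on the splitting of one integer vortex [9] and on the reduced lattice energy at rapid rotation [10]. We know of no proof that the polygons exist in the field theory.

In this paper we prove their existence, classify their stability for all $Q\ge2$, and show that the single ring survives up to $Q=7$. The usual passage from point vortices to Ginzburg-Landau fields [11–13] is not sufficient for this. The two components decouple at that order, so their relative angle is undetermined and their vortices could even coincide. For core size $\varepsilon$, the polygon is selected only at order $\varepsilon^2|\log\varepsilon|$. We reach this order through an exact splitting of the energy.

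## 2 Vortex polygon in a two-component BEC

We use the static energy of Ref. [6], in which the total density is constant. The condensate fills a disc $D$ with a free boundary, and the radius of $D$ is the unit of length. Let $\Omega$ be the angular velocity, $\rho$ the density, and $g>g_{12}$ the couplings. Put
$$u_i=\sqrt2\,\psi_i,\qquad A=\Omega x^\perp,\qquad \nabla_A=\nabla-iA,\qquad \varepsilon^{-2}=2(g-g_{12})\rho .$$
Up to a constant, twice the energy is
$$E(u)=\int_D \frac12|\nabla_Au_1|^2+\frac12|\nabla_Au_2|^2+\frac{(1-|u_1|^2)^2}{4\varepsilon^2},\qquad |u_1|^2+|u_2|^2=2. \tag{1}$$

Define $f_i=u_i/\max(1,|u_i|)$ and the depletions $\sigma_i=1-|f_i|^2$. Where $|u_1|<1$, we have $f_1=u_1$, $|f_2|=1$ and
$$|\nabla_Au_2|^2=\big|\nabla\sqrt{1+\sigma_1}\big|^2+(1+\sigma_1)|\nabla_Af_2|^2 .$$
The same holds with the components exchanged. Hence, exactly,
$$E=F(f_1)+F(f_2)+I,\qquad I=\frac12\int_D\sigma_2|\nabla_Af_1|^2+\sigma_1|\nabla_Af_2|^2\ \ge0, \tag{2}$$
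$$F(f)=\int_D\frac12|\nabla_Af|^2+\frac12\big|\nabla\sqrt{1+\sigma}\big|^2+\frac{\sigma^2}{4\varepsilon^2},\qquad \sigma=1-|f|^2 .$$
Conversely, any pair with $|f_i|\le1$ and $\sigma_1\sigma_2=0$ arises from $u_1=f_1\sqrt{1+\sigma_2}$, $u_2=f_2\sqrt{1+\sigma_1}$.

We locate vortices by the vorticity $\nu(f)=Jf/\pi$, where $Jf=\frac12\operatorname{curl}j(f)$ and $j(f)=\operatorname{Im}(\bar f\nabla f)$. Distances between vorticities are taken in the flat norm $\|\cdot\|_*$, dual to Lipschitz functions vanishing on $\partial D$. Integration by parts gives
$$\|\nu(f)-\nu(f')\|_*\le C\|f-f'\|_2\,(\|\nabla f\|_2+\|\nabla f'\|_2). \tag{3}$$
A configuration $z=(z_1,\dots,z_Q)$ has vorticity $\mu_z=\sum_a\delta_{z_a}$. A family of states has *limit* $(z,w)$ if $\nu(f_1)\to\mu_z$ and $\nu(f_2)\to\mu_w$ along a sequence $\varepsilon\to0$.

As in Ref. [6], energies are compared at fixed circulation. Let $\mathcal S_Q$ be the set of states for which each $\nu(f_i)$ is within $1/10$ of some $\mu_z$ with all $|z_a|\le1/2$. An $H^1$-local minimizer of $E$ in $\mathcal S_Q$ is *stable* if it has the least energy in $\mathcal S_Q$, and *metastable* otherwise. A smooth critical point is *unstable* if its second variation has a negative direction.

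An *alternating polygon* is a regular $2Q$-gon centered at the origin whose vertices belong alternately to $z$ and $w$. Its natural radius is $R=\sqrt{(Q-1)/2\Omega}$, so large $\Omega$ means that the container is wide compared with the ring.

**Theorem 1.** Let $Q\ge2$, let $\delta>0$ be small enough depending on $Q$, and fix $\Omega\ge\Omega_0(Q,\delta)$. The following hold for small $\varepsilon$.

- **(a)** For $Q\le5$, stable states exist, and each of their limits is an alternating polygon.
- **(b)** For $Q=6$, there are metastable states each of whose limits is an alternating dodecagon.
- **(c)** For $Q=7$, there are metastable states each of whose limits lies, vertex by vertex, within $\delta R$ of an alternating tetradecagon of radius $R$.
- **(d)** For $Q\ge8$, consider smooth critical points with $E\le2\pi Q|\log\varepsilon|+C$ that converge to a limit within $\delta R$ of an alternating polygon of radius $R$. They are unstable.

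The proof occupies Sections 3–5.

## 3 Vortices in a single component

In Sections 3 and 4, $\Omega$ is fixed and $\lambda=|\log\varepsilon|$. Constants do not depend on $\varepsilon$, and we pass to subsequences freely. The functionals in (2) are continuous in $H^1$ on maps with $|f|\le1$, so we may replace such maps by smooth ones with errors $o(\varepsilon^2)$. We write $D_r(z)$ for $D$ with the discs $B_r(z_a)$ removed.

In the rotating frame, point vortices at $z$ have the velocity field
$$U_z=\nabla^\perp\Psi_z,\qquad \Psi_z(x)=\sum_a\log\Big|\frac{x-z_a}{1-\bar z_ax}\Big|+\frac\Omega2(1-|x|^2).$$
Their phase $\theta_z$ satisfies $\nabla\theta_z=U_z+A$. Green's formula gives, as in Ref. [11],
$$\frac12\int_{D_r(z)}|U_z|^2=\pi Q\log\frac1r+\pi W(z)+\text{const}+O(r), \tag{4}$$
$$W(z)=-\sum_{a\ne b}\log|z_a-z_b|+\sum_{a,b}\log|1-\bar z_az_b|+\Omega\sum_a|z_a|^2 .$$

We use two known facts about $G_\varepsilon(f)=\int\frac12|\nabla f|^2+\sigma^2/4\varepsilon^2$.

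**(G1)** [14] If $G_\varepsilon(f)\le\pi Q\lambda+C$, then $\nu(f)\to\sum d_a\delta_{z_a}$ with integers $d_a$ and $\sum|d_a|\le Q$. In case of equality, all $|d_a|=1$. Whenever $\nu(f)\to\mu_z$ with distinct points, $G_\varepsilon(f;B_r(z_a))\ge\pi\lambda-C(r)$ for small $r$.

**(G2)** [15] Let $G_\varepsilon(f)\le C\lambda$ and $0<\beta\le1/4$. The set $\{|f|\le1/2,\ |x|<1-\varepsilon\}$ can be covered by finitely many disjoint closed discs of total radius $\varepsilon^\beta$ such that $G_\varepsilon(f)\ge\pi(1-\beta-o(1))\lambda\sum|d_i|$. Here $d_i$ is the degree of $f$ on the boundary of the $i$-th disc, set to zero if that disc leaves $\{|x|<1-\varepsilon\}$. For any covering of at most this total radius, with centers $x_i$, one has $\|\nu(f)-\sum d_i\delta_{x_i}\|_*\le C\varepsilon^\beta\lambda$.

Let $K$ be a compact, rotation-invariant set of measures $\mu_z$ with $|z_a|\le1/2$, and let $0<\eta\le1/10$. Let $Z$ be the set of minimizers of $W$ subject to $\operatorname{dist}(\mu_z,K)\le\eta$. We call $(K,\eta)$ a *well* if this inequality is strict on $Z$. For a well, put
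$$\mathcal A=\{f:\ |f|\le1,\ \operatorname{dist}(\nu(f),K)\le\eta\},\qquad e_\varepsilon=\inf_{\mathcal A}F .$$
The usual vortex trial function gives $e_\varepsilon\le\pi Q\lambda+C$.

A sequence $f=f_\varepsilon$ with $|f|\le1$ is *admissible* if $\operatorname{dist}(\nu(f),K)\le\eta+o(1)$ and $F(f)\le\pi Q\lambda+C$. It is an *almost minimizer* if also $F(f)\le e_\varepsilon+C\varepsilon^2\lambda$.

For an admissible sequence, $\int A\cdot j(f)=\Omega\int(1-|x|^2)Jf$ is bounded, so (G1) applies. Testing the vorticity against $\min(1-|x|,1/2)$ shows that $\nu(f)\to\mu_z$ with $Q$ distinct points. Using the lower bound in (G1) for both $\varepsilon$ and $2\varepsilon$, a device from Ref. [16], we obtain
$$\int_D\frac{\sigma^2}{\varepsilon^2}+\big|\nabla\sqrt{1+\sigma}\big|^2\le C,\qquad \int_{D_r(z)}|\nabla f|^2\le C(r),\qquad \frac{|\nabla_Af|^2}{\lambda}\rightharpoonup2\pi\mu_z . \tag{5}$$
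Apply (G2) with $\beta=1/(2Q+2)$. Then $\sum|d_i|\le Q$, so exactly $Q$ discs have nonzero degree. Each has degree one, and their centers satisfy $z^\varepsilon_a\to z_a$. Put $\kappa=\beta/2$ and $D_r=D_r(z^\varepsilon)$.

The first lemma removes all depletion outside the cores at a very small cost.

**Lemma 1.** Let $f$ be admissible, and let $r$ be either small and fixed or equal to $\varepsilon^\kappa$. Put $\Lambda=1+\int_{D_r\setminus D_{2r}}|\nabla f|^2$. There are a radius $s\in(r,2r)$, a harmonic phase $h$ on $D_s$, and a map $f^\sharp$ with $|f^\sharp|\le1$, such that $f^\sharp=e^{ih}$ on $D_{s+\varepsilon}$ and $\nu(f^\sharp)\to\mu_z$. With $X=\nabla h-A$ and $q=fe^{-ih}$,
$$F(f^\sharp)+c\int_{D_s}\Big(|\nabla q|^2+\frac{\sigma^2}{\varepsilon^2}\Big)\le F(f)+\frac{C\varepsilon^2\Lambda^2}{r^2}, \tag{6}$$
$$|X-U_{z^\varepsilon}|\le C\Lambda^{1/2}\,r/d^2\qquad\text{where } d=\operatorname{dist}(x,z^\varepsilon)\ge4r. \tag{7}$$

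*Proof. Choice of $s$.* Let $\omega=|\nabla\sigma|^2+\sigma^2/\varepsilon^2$ and $M(s)=\varepsilon^2+\int_{D_s}\omega$. Then $\int_r^{2r}(-M'/M)\,ds\le C\lambda$. The radii for which a circle $\partial B_s(z_a^\varepsilon)$ meets a covering disc have measure $o(r)$. By Chebyshev's inequality we can choose $s$ so that all $Q$ circles avoid the discs and, integrating over these circles,
$$s\oint|\nabla f|^2\le C\Lambda,\qquad \oint\omega\le C\lambda M(s)/r. \tag{8}$$
On each circle, $|f|>1/2$ and $f$ has degree one.

*The phase.* Solve $\Delta\Psi=-2\Omega$ in $D_s$, with $\Psi=0$ on $\partial D$. On the circles, prescribe that $X=\nabla^\perp\Psi$ has the same tangential component as $\nabla\arg f-A$. Then $X+A=\nabla h$, where $h$ is harmonic with periods $2\pi$. The argument of $q$ is constant on each circle.

The difference $\tilde\Psi=\Psi-\Psi_{z^\varepsilon}$ is harmonic and vanishes on $\partial D$. Its Neumann data $b$ have mean zero on each circle, and $s\oint b^2\le C\Lambda$. The trace and Poincaré inequalities on the annuli $s<d<2s$ give $\|\nabla\tilde\Psi\|_2^2\le C\Lambda$.

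Represent $\tilde\Psi$ with the Dirichlet Green function of $D$. There are no monopole terms, and the mixed second derivatives of the Green function are $O(|x-y|^{-2})$. Hence $|\nabla\tilde\Psi|\le C\Lambda^{1/2}s/d^2$ for $d\ge2s$, which is (7). On the annuli we use the rescaled $W^{1,4}$ estimate for $L^2$ Neumann data. Together these give
$$\int_{D_s}|X|^4\le C\Lambda^2/r^2. \tag{9}$$

*Lower bound outside the cores.* We have
$$|\nabla_Af|^2=|\nabla q|^2+2j(q)\cdot X+(1-\sigma)|X|^2 .$$
Put $\hat q=q/\max(|q|,1/2)$, so that $|j(q)-j(\hat q)|\le2\sigma|\nabla q|$. Since $\hat q$ is constant on the circles and $\Psi=0$ on $\partial D$,
$$\int_{D_s}j(\hat q)\cdot X=-2\int_{D_s}\Psi\,J\hat q .$$
Here $|J\hat q|\le2|\nabla q|^2$, and $J\hat q=0$ where $|f|>1/2$.

Each covering disc contained in $D_s\cap\{|x|<1-\varepsilon\}$ has degree zero. Thus $J\hat q$ integrates to zero on it, and we may subtract a constant from $\Psi$ there. The rest of the support of $J\hat q$ lies within $C\varepsilon^\beta$ of $\partial D$, on which $\Psi$ vanishes. By (9) and Morrey's inequality, $\Psi$ oscillates by at most $C\varepsilon^{\beta/2}\|X\|_4=o(1)$ over such distances. The integral is therefore $o(1)\int|\nabla q|^2$.

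Young's inequality now gives
$$F(f;D_s)\ge\frac12\int_{D_s}|X|^2+\frac18\int_{D_s}\Big(|\nabla q|^2+\frac{\sigma^2}{\varepsilon^2}\Big)-C\varepsilon^2\int_{D_s}|X|^4. \tag{10}$$

*The map $f^\sharp$.* Inside each circle, let $f^\sharp$ be $f$ times the constant phase that makes its argument equal to $h$ on that circle. Outside, let $f^\sharp=\sqrt{1-\sigma^\sharp}\,e^{ih}$. Here $\sigma^\sharp$ equals $\sigma$ on the circle and falls linearly to zero over a radial distance $\varepsilon$. By (8),
$$F(f^\sharp;D_s)\le\frac12\int_{D_s}|X|^2+C\varepsilon\oint\omega\le\frac12\int_{D_s}|X|^2+o(1)M(s).$$
Since $|\nabla\sigma|\le2|\nabla q|$, this combines with (9) and (10) to give (6). The covering discs inside the circles cover $\{|f^\sharp|\le1/2\}$ with unchanged degrees, so $\nu(f^\sharp)\to\mu_z$ by (G2). ∎

The second lemma moves the cores.

**Lemma 2.** Let $f$ be admissible with limit $z$, and let $z'$ consist of $Q$ distinct points of $D$. There are maps $f'$ with $|f'|\le1$, $\nu(f')\to\mu_{z'}$ and
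$$F(f')\le F(f)+\pi\big(W(z')-W(z)\big)+o(1).$$
On any compact set disjoint from $z'$, they equal $e^{i\theta_{z'}}$ for small $\varepsilon$.

*Proof.* Take $r=\varepsilon^\kappa$, so that $\Lambda\le C\lambda$ and $F(f^\sharp)\le F(f)+o(1)$. Fix a small $\ell>0$. By (7), the single-valued function $\tilde h=h-\theta_{z^\varepsilon}$ has $\nabla\tilde h\to0$ uniformly on $D_\ell$. Also $|X|\le C/d$ for $d\ge\varepsilon^{\kappa/2}$, so
$$\int_{B_\ell(z_a^\varepsilon)}|\nabla_Af^\sharp|\le C\ell+o(1). \tag{11}$$

Put $b_a=z'_a-z_a^\varepsilon$, and let $c_a$ be the mean of $\tilde h$ on $\partial B_\ell(z_a^\varepsilon)$. On $B_\ell(z_a')$, define
$$f'(x)=f^\sharp(x-b_a)\exp i\big[\theta_{z'}(x)-\theta_{z^\varepsilon}(x-b_a)-c_a\big].$$
The bracket is smooth with bounded gradient. By (11), the energy of each core changes by $O(\ell)+o(1)$.

Outside these discs use $e^{i\theta_{z'}}$, cutting off the remaining phase $\tilde h(x-b_a)-c_a$ between radii $\ell$ and $2\ell$ at cost $o(1)$. By (4), the outer energy changes by $\pi(W(z')-W(z))+O(\ell)+o(1)$. The vorticity converges by (G2). Finally let $\ell\to0$ slowly with $\varepsilon$. ∎

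Now let $f$ be an almost minimizer. Lemma 2 with $z'\in Z$ gives competitors in $\mathcal A$, so $W(z)\le W(z')$ and hence $z\in Z$. Because we have a well, $f^\sharp\in\mathcal A$ and $F(f^\sharp)\ge e_\varepsilon$. Then (6) yields
$$\|\nabla q\|_{L^2(D_s)}+\frac1\varepsilon\|\sigma\|_{L^2(D_s)}\le\begin{cases}C\varepsilon\lambda^{1/2}&(r\text{ fixed}),\\ C\varepsilon^{1-\kappa}\lambda&(r=\varepsilon^\kappa).\end{cases} \tag{12}$$

Consider the current $j(f)-|f|^2A=j(q)+|f|^2X$. The second case of (12), with (7), shows that it tends to $U_z$ in $L^2$ away from $z$. The first case then shows that $X\to U_z$ in $L^2(D_{2r})$ for fixed $r$. The components of $X$ are harmonic, so this convergence is locally uniform.

The third lemma gives the mass missing from a core.

**Lemma 3.** If $f$ is an almost minimizer, $0\le\chi\le1$ and $\|\nabla\chi\|_2\le C$, then
$$\varepsilon^{-2}\int\chi\sigma=\int\chi|\nabla_Af|^2+O(\lambda^{1/2}). \tag{13}$$
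In particular, $\sigma/(\varepsilon^2\lambda)\rightharpoonup2\pi\mu_z$.

*Proof.* Let $f_t=(1+t\chi)f$ with $t=\pm\varepsilon^2\lambda^{1/2}$. Truncating its modulus at one does not increase $F$, and by (3) the truncated map lies in $\mathcal A$. Thus $F(f_t)-F(f)\ge-C\varepsilon^2\lambda$. Expanding $F$ and using (5),
$$F(f_t)-F(f)=t\int\chi\Big(|\nabla_Af|^2-\frac{\sigma}{\varepsilon^2}\Big)+O\big(|t|\lambda^{1/2}+t^2/\varepsilon^2\big).$$
The two signs of $t$ give (13). The last statement follows from (5). ∎

## 4 Interaction between the two components

The core of one component is filled by the other, which flows through it. This mechanism was described in Ref. [7]. We show that its cost is
$$V(z,w)=\sum_a|U_w(z_a)|^2+\sum_b|U_z(w_b)|^2, \tag{14}$$
with $V=\infty$ if $z$ and $w$ have a common point.

**Theorem 2.** Consider a well such that no configuration in $Z$ contains the origin. For small $\varepsilon$, the minimum of $E$ over states with $f_1,f_2\in\mathcal A$ is attained, and the minimizers are local minimizers of $E$ without this constraint. Every limit $(z,w)$ lies in $Z\times Z$ and satisfies
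$$V(z,w)\le\max_{z^0\in Z}\min_\alpha V(z^0,e^{i\alpha}z^0). \tag{15}$$
If $Z$ is a single orbit under rotations, then
$$\min E=2e_\varepsilon+\pi\varepsilon^2|\log\varepsilon|\Big(\min_{Z\times Z}V+o(1)\Big). \tag{16}$$

*Proof. Upper bound.* Take $f\in\mathcal A$ with $F(f)\le e_\varepsilon+\varepsilon^2$ and limit $z^0\in Z$. Choose $\alpha$ so that $z^0$ and $e^{i\alpha}z^0$ are disjoint, and apply Lemma 1 with a sufficiently small fixed $r$. Then $F(f^\sharp)\le e_\varepsilon+C\varepsilon^2$.

Let $f_1=f^\sharp$, and let $f_2$ be its rotation by $\alpha$. Their depletions have disjoint supports, so they define a state. On the support of $\sigma_2$ we have $|\nabla_Af_1|=|X|\to|U_{z^0}|$ uniformly, and likewise with the components exchanged. By (2) and Lemma 3,
$$\inf E\le2e_\varepsilon+\pi\varepsilon^2\lambda\big(V(z^0,e^{i\alpha}z^0)+o(1)\big). \tag{17}$$

*Existence.* By (3), the constraints are weakly closed in $H^1$, so a minimizer exists. By (2) and (17), its $f_1$ and $f_2$ are almost minimizers and $I\le C\varepsilon^2\lambda$. Their limits $z,w$ lie in $Z$, so the constraints are inactive for small $\varepsilon$. By (3), the state is an unconstrained local minimizer.

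*The vortices do not coincide.* Suppose that $z_a=w_b=p$. Apply Lemma 1 to both maps with $r=\varepsilon^\kappa$. For a small fixed $\ell$, let $\mathcal O$ be $B_\ell(p)$ with the discs of radius $\varepsilon^{\kappa/3}$ about $z^\varepsilon_a$ and $w^\varepsilon_b$ removed. By (7), on $\mathcal O$ we have
$$|X_1|\ge\frac1{2\ell},\qquad |X_2|\ge\frac1{|x-w_b^\varepsilon|}-C .$$

Choose a cutoff $\chi$ supported in $\mathcal O$ that equals one on $B_{\ell/2}(p)$ outside the doubled discs. The Dirichlet integral is scale invariant, so we can arrange $\|\nabla\chi\|_2\le C$. Since $|\nabla_Af_i|\ge|f_i||X_i|-|\nabla q_i|$, (12) gives
$$\int\chi|\nabla_Af_2|^2\ge\Big(\frac{2\pi\kappa}3-o(1)\Big)\lambda .$$
Lemma 3 then gives $\int_{\mathcal O}\sigma_2\ge\kappa\varepsilon^2\lambda$.

On $\mathcal O$ we also have $|\nabla_Af_1|^2\ge(1-\sigma_1)/4\ell^2-|\nabla q_1|/\ell$. Multiply by $\sigma_2$ and use (12):
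$$2I\ge\frac{\kappa\varepsilon^2\lambda}{4\ell^2}-C(\ell)\,\varepsilon^{3-2\kappa}\lambda^2 .$$
For small $\ell$ this contradicts $I\le C\varepsilon^2\lambda$.

*Lower bound.* Since $z$ and $w$ are disjoint, we can apply Lemma 1 to $f_1$ with a fixed $r$ so small that the discs $B_r(w_b)$ lie well inside $D_{2r}$. On these discs, $X_1\to U_z$ uniformly and
$$|\nabla_Af_1|^2\ge|X_1|^2-C(\sigma_1+|\nabla q_1|).$$
By (5), $\|\sigma_2\|_2\le C\varepsilon$. By (12), the error term therefore contributes $O(\varepsilon^2\lambda^{1/2})$ to $I$. Lemma 3 evaluates the main term. Adding the same estimate with the components exchanged gives
$$\min E\ge2e_\varepsilon+\pi\varepsilon^2\lambda\big(V(z,w)+o(1)\big).$$
Comparison with (17) proves (15) and (16). ∎

For instability we follow Serfaty's method of inner variations [13].

**Proposition 3.** Let smooth critical points with $E\le2\pi Q\lambda+C$ converge to a limit $(z,w)$ consisting of $2Q$ distinct points of $D$. If the Hessian of $W$ at $z$ has a negative direction $b$, then they are unstable for small $\varepsilon$.

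*Proof.* By (2) and (G1), the energy is bounded on compact sets away from $z\cup w$, and $|u_i|^2\to1$ in $L^2$. Variations of the phases show that $j_i=j(u_i)-|u_i|^2A$ is divergence free, with no flux through $\partial D$. By (3), $\operatorname{curl}j_1\to2\pi\mu_z-2\Omega$. The Hodge decomposition then gives $\int j_1\cdot Y\to\int U_z\cdot Y$ for all $Y$ smooth on $\bar D$. Similarly, $j_2$ tends to $U_w$.

We need strong convergence on a small annulus around each $z_a$. A map from the unit disc to a sphere, with small Dirichlet energy and tension field $\tau$, has oscillation at most $C(\|\nabla u\|_2+\|\tau\|_2)$ on the half disc [17]. Apply this on discs of radius $\varepsilon$. It shows that $\big||u_1|^2-1\big|\le1/2$ wherever the energy of such a disc is below a fixed threshold. Away from $z\cup w$, this can fail only near a locally finite set of concentration points. We choose annuli that avoid those points.

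On the annuli, write $|u_1|^2=1+\sin\vartheta$ and $v_i=\nabla\arg u_i-A$. The field equations are
$$\operatorname{div}(|u_i|^2v_i)=0,\qquad -\Delta\vartheta+\varepsilon^{-2}\sin\vartheta\cos\vartheta=\cos\vartheta\,(|v_2|^2-|v_1|^2).$$
Test the first with a cutoff times the difference between $\arg u_i$ and its weak limit. This gives $v_1\to U_z$ and $v_2\to U_w$ strongly in $L^2$. Testing the second with a cutoff times $\vartheta$ then gives $|\nabla\vartheta|^2+\vartheta^2/\varepsilon^2\to0$ in $L^1$.

Let $\Phi_t$ be a smooth family of diffeomorphisms that translates the disc inside the $a$-th annulus by $tb_a$ and is the identity beyond the annuli. Define
$$u_1^t\circ\Phi_t=u_1e^{i(\theta_{z+tb}\circ\Phi_t-\theta_z)},\qquad u_2^t\circ\Phi_t=u_2e^{i(\theta_w\circ\Phi_t-\theta_w)} .$$
Both phase factors are smooth. After a change of variables, $E(u^t)-E(u)$ consists of two kinds of terms. The first are integrals of $j_i$ and $|u_i|^2$ against smooth coefficients. The second are quadratic gradient terms and potential terms supported in the annuli.

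All these terms converge, together with their $t$-derivatives. The limit is the same expression for the point-vortex fields, which by (4) equals $\pi[W(z+tb)-W(z)]$. Hence $\partial_t^2E(u^t)|_{t=0}<0$ for small $\varepsilon$. ∎

## 5 Stability of the polygons

We now prove Theorem 1. Put $z=R\zeta$. Up to a constant,
$$W=W_0(\zeta)+\sum_{a,b}\log|1-R^2\bar\zeta_a\zeta_b|,\qquad W_0=-\sum_{a\ne b}\log|\zeta_a-\zeta_b|+\frac{Q-1}2\sum_a|\zeta_a|^2 .$$
The wall term is bounded for $|z_a|\le3/5$. As $\Omega\to\infty$, it tends to zero in $C^2$ on bounded sets of $\zeta$.

Write $\zeta_a=\exp(i\varphi_a+s_a+it_a)$ with $\varphi_a=2\pi a/Q$. In orthonormal Fourier modes, the quadratic part of $W_0$ is the classical expression [3]
$$\sum_{k=0}^{Q-1}\Big(Q-1-\frac{k(Q-k)}2\Big)|\hat s_k|^2+\frac{k(Q-k)}2|\hat t_k|^2. \tag{18}$$
For $Q\le6$ it is positive definite modulo rotations. For large $\Omega$, the implicit function theorem gives a unique nearby critical orbit of $W$, which is a strict local minimum. Minimizing over the radius of a regular $Q$-gon produces such an orbit, so the orbit consists of regular $Q$-gons.

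Next let $z$ be a centered regular $Q$-gon of radius $r_0$, and let $w=e^{i\phi/Q}z$ with $0<\phi<2\pi$. Differentiating $\Psi_z$ gives
$$r_0^2V=2Q\left|\frac Q2-\Omega r_0^2-\frac{iQ}2\cot\frac\phi2+\frac{Qr_0^{2Q}e^{i\phi}}{1-r_0^{2Q}e^{i\phi}}\right|^2 .$$
As $\Omega\to\infty$ with $r_0/R\to1$,
$$R^2V\to\frac Q2\Big(1+Q^2\cot^2\frac\phi2\Big). \tag{19}$$
The convergence is $C^2$ on compact intervals, and $R^2V$ is uniformly large near the endpoints. The limit is strictly convex, and $V$ is symmetric about $\phi=\pi$. For large $\Omega$, the unique minimum of $V$ is therefore at $\phi=\pi$, which is the alternating polygon.

**$Q\le5$.** We use Mordell's inequality [5]: if $Q\le5$ and $\sum|\zeta_a|^2=Q$, then $\prod_{a<b}|\zeta_a-\zeta_b|^2\le Q^Q$, with equality only for a centered regular polygon. By scaling, these polygons are the only minimizers of $W_0$.

Take the $K$ and $\eta$ that define $\mathcal S_Q$. The function $W_0$ is coercive, so the rescaled minimizers of $W$ approach those of $W_0$ as $\Omega\to\infty$. For large $\Omega$ we thus have a well whose $Z$ is the polygon orbit. Theorem 2 and the minimum of $V$ at $\phi=\pi$ prove (a).

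**$Q=6$.** Let $K$ be the orbit of the hexagon of radius $R$, and let $\eta$ be a small fixed multiple of $R$. For large $\Omega$ this is a well whose $Z$ is a regular hexagon orbit. Theorem 2 gives local minimizers with alternating dodecagons as limits. We show below that they are not stable.

**$Q=7$.** Besides rotations, (18) has the zero modes $s_a=x\cos(3\varphi_a+c)$. The heptagon is nevertheless a strict local minimum of $W_0$ modulo rotations [4]. To check this, include the modes to which $x^2$ couples:
$$s_a=x\cos(3\varphi_a+c)+y_0+y_1\cos(6\varphi_a+2c),\qquad t_a=y_2\sin(6\varphi_a+2c).$$
With $y_k=O(x^2)$, the change of $W_0$ at fourth order is
$$\tfrac{1113}{32}x^4+42y_0(y_0+x^2)+\tfrac{21}2y_1(y_1+2x^2)+\tfrac{21}2y_2\big(y_2-\tfrac32x^2\big)\ \ge\ \tfrac{63}8x^4 .$$

Choose $K$ and $\eta$ as for the hexagon. On the compact set at distance exactly $\eta$ from $K$, the function $W_0$ exceeds its heptagon value by a fixed amount. So for large $\Omega$ we again have a well, and $Z/R$ converges to the heptagon orbit as $\Omega\to\infty$.

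Theorem 2 gives local minimizers. By (15) and (19), their limits satisfy $R^2V(z,w)\le7/2+o(1)$ as $\Omega\to\infty$. Any accumulation point of $(z,w)/R$ is a pair of regular heptagons, and (19) forces $\phi=\pi$. Thus $(z,w)$ is within $\delta R$ of an alternating tetradecagon once $\Omega$ is large.

It remains to show that the states for $Q=6,7$ are not stable. At $\sum|\zeta_a|^2=Q$, compare a regular $(Q-1)$-gon plus its center with the regular $Q$-gon. The ratio of their products $\prod_{a<b}|\zeta_a-\zeta_b|^2$ is
$$\frac1Q\Big(\frac Q{Q-1}\Big)^{(Q-1)(Q-2)/2},$$
which exceeds one for $Q=6$ and $Q=7$. For large $\Omega$, there are therefore disjoint configurations $z',w'$ near the centered shape whose values of $W$ lie below that on $Z$.

Lemma 2 gives corresponding maps with disjoint depletions, and for these $I\to0$. They define a state in $\mathcal S_Q$ with energy at most $2e_\varepsilon-c$ for some $c>0$. Our local minimizers have $E\ge2e_\varepsilon$. This proves (b) and (c).

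**$Q\ge8$.** The coefficient of $|\hat s_k|^2$ in (18) is negative for $k=\lfloor Q/2\rfloor$. For small $\delta$ and large $\Omega$, the Hessian of $W$ keeps a negative direction within $\delta R$ of the polygon. Proposition 3 proves (d). ∎

The tolerance in (c) cannot be removed. By Havelock's result [3], a centered regular heptagon in equilibrium in a disc has a growing mode, so the Hessian of $W$ has a negative direction there. By Proposition 3, critical points tending to an exactly regular tetradecagon are unstable, in agreement with Ref. [6]. Theorem 1 shows that in a wide container this instability only buckles the ring slightly.

We also compare (14) with the pair law of Refs. [7, 8]. The diagonal terms of the squares in (14) give $2\sum_{a,b}|z_a-w_b|^{-2}$, which is that law. The cross terms, between different vortices and with the rotation, are of the same order. On the alternating polygon in a wide container, the pair law gives $Q^3/2R^2$, whereas (19) gives $Q/2R^2$. It therefore overestimates the interaction energy by a factor $Q^2$.

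## 6 Conclusions

We have classified polygons of half-quantized vortices in the constant-density two-component BEC with small cores and a wide container. For $2\le Q\le5$, the alternating polygon has the least energy at its circulation. For $Q=6$, the dodecagon is metastable. For $Q=7$, a slightly buckled tetradecagon is metastable, so the ring lasts one step beyond the range found in Ref. [6]. For all $Q\ge8$, rings near the regular polygon are unstable. The alternation is caused by the interaction (14), which contains three-vortex terms.

These results are asymptotic. We have not estimated the required $\Omega$ or $\varepsilon$, and we make no claim at the particular parameters simulated in Ref. [6]. We have not treated $Q=1$, where both vortices approach the center, or the baby-Skyrme model. A compressible total density and a smooth trap are natural next problems, since the exact splitting (2) does not apply to them as it stands.
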